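\documentclass[a4paper]{amsart}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\GS}{\mathcal{G}_\omega}
\newcommand{\D}{\mathcal{D}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[Standing waves with point interaction]{A short proof of stability and
instability of standing waves for the planar NLS with a point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
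\subjclass[2020]{35Q55; 35B35}
\keywords{nonlinear Schr\"odinger equation, point interaction, ground states,
orbital stability}

\begin{document}

\begin{abstract}
Fukaya, Georgiev, and Ikeda determined the orbital stability of the ground
states of the planar focusing nonlinear Schr\"odinger equation with a point
interaction at both ends of the frequency range. We give a short proof of their
theorems which works at one fixed frequency and uses no limiting equation. Its
main step is a Cauchy--Schwarz inequality between a monotone perturbation of the
ground state and the generator of dilations. In the $L^2$-subcritical and
critical cases the argument gives stability at every frequency. In the
supercritical case it gives stability near the bottom of the range and
instability above an explicit frequency.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{NLS}
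  i\pt_t u=-\Delta_\al u-|u|^{p-1}u,\quad (t,x)\in\R\times\R^2,
\end{equation}
in which $p>1$, $\al\in\R$, and $-\Delta_\al$ is the Schr\"odinger operator with
a point interaction at $x=0$.

Ground states of \eqref{NLS} were constructed by Fukaya, Georgiev, and
Ikeda~\cite{FGI} and by Adami, Boni, Carlone, and Tentarelli~\cite{ABCT}. The
main results of \cite{FGI} say that they are stable when the frequency is close
to its lower bound, and that for large frequency they are stable if $p\le3$ and
unstable if $p>3$. Later, Finco and Noja~\cite{FN} obtained instability by
blow-up from a virial identity, and Fukaya~\cite{F} proved uniqueness and
nondegeneracy at all frequencies. Our aim is to give an elementary and complete
proof of the stability and instability theorems of \cite{FGI}.

We only need the quadratic form of $-\Delta_\al$ (see \cite[Chapter~I.5]{AGHH}
and \cite{ABCT,FGI}). The bottom of the spectrum is the eigenvalue
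$e_\al=-4e^{-4\pi\al-2\gamma}$, where $\gamma$ is Euler's constant. For
$\om>|e_\al|$, let $G=G_\om$ be the Green function of $-\Delta+\om$, and put
\[
  \beta:=\frac1{4\pi}\ln\frac{\om}{|e_\al|}>0 .
\]
The energy space
\[
  X=H^1_\al(\R^2):=\{g+cG\colon\, g\in H^1(\R^2),\ c\in\mathbb{C}\}
\]
does not depend on $\om$. As $G\notin H^1$, the coefficient $c=c(v)$ is
determined by $v=g+cG$. The form of $-\Delta_\al+\om$ is
\begin{equation}\label{eq:norm}
  \|v\|^2:=\|\nabla g\|_{L^2}^2+\om\|g\|_{L^2}^2+\beta|c|^2,
\end{equation}
and different values of $\om$ give equivalent norms. We write
$\langle\cdot,\cdot\rangle_X$ for the real inner product of \eqref{eq:norm}, and
$(v,w):=\Re\int v\overline w\,dx$. The action is
\[
  S(v):=\frac12\|v\|^2-\frac1{p+1}\|v\|_{L^{p+1}}^{p+1}.
\]

The notion of stability presupposes a flow on $X$, which we take from the
literature.

\begin{proposition}[{\cite{FGI}, \cite[Theorem~1.1]{FG}}]\label{prop:LWP}
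Every $u_0\in X$ is the initial value of a unique maximal solution
$u\in C(I,X)\cap C^1(I,X^*)$ of \eqref{NLS}. The quantities $\|u(t)\|_{L^2}$ and
$S(u(t))$ are constant, and $I=\R$ if $u$ is bounded in $X$.
\end{proposition}

The function $e^{i\om t}\phi$ solves \eqref{NLS} exactly when $S'(\phi)=0$, that
is,
\begin{equation}\label{eq:sp}
  \langle\phi,v\rangle_X=(|\phi|^{p-1}\phi,v)\quad\text{for all }v\in X.
\end{equation}
A \emph{ground state} is a nonzero solution of \eqref{eq:sp} with least action
among nonzero solutions, and $\GS$ is the set of ground states. The following
description is known \cite{ABCT,F,FGI}. We include a short proof, so that no
result on the stationary problem has to be quoted.

\begin{theorem}\label{thm:GS}
For every $\om>|e_\al|$ there is a positive, radial, strictly decreasing
function $\phi_\om$ such that $\GS=\{e^{i\theta}\phi_\om\colon\,\theta\in\R\}$.
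\end{theorem}

\begin{definition}
Let $d(v):=\inf_{\theta\in\R}\|v-e^{i\theta}\phi\|$. We call $e^{i\om t}\phi$
\emph{stable} if to each $\ve>0$ there corresponds $\delta>0$ such that all
solutions with $\|u(0)-\phi\|<\delta$ are global and satisfy
$\sup_{t\in\R}d(u(t))<\ve$. If this fails, we call it \emph{unstable}.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\al\in\R$, $p>1$, $\om>|e_\al|$, and $\phi\in\GS$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p\le3$, then $e^{i\om t}\phi$ is stable.
\item If $p>3$ and $\ln(\om/|e_\al|)\le b_p$, where $b_p>0$ depends only on $p$,
then $e^{i\om t}\phi$ is stable.
\item If $p>3$ and $\ln(\om/|e_\al|)\ge\dfrac{2(p+1)}{(p-1)(p-3)}$, then
$e^{i\om t}\phi$ is unstable.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains both main theorems of \cite{FGI} (Theorems~1.6
and 1.7 of the arXiv version). There, (i) is obtained only for $\om$ near
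$|e_\al|$ and for $\om$ large; to our knowledge it is new for the frequencies in
between. For $p>3$ we do not decide the range between (ii) and (iii).
\end{remark}

The proof in \cite{FGI} is perturbative, in the manner of \cite{F05,FO03I,FO03S}.
For large $\om$, the rescaled ground states are shown to converge to the free
soliton. Uniqueness and nondegeneracy are transferred from Kwong's
theorem~\cite{K89}, a $C^1$ branch is constructed, and
$\frac{d}{d\om}\|\phi_\om\|_{L^2}^2$ is expanded in powers of $1/\beta$ by means
of bounds on the inverse of the linearized operator. The leading term vanishes
for $p=3$. Small frequencies are treated through a second limiting equation. The
results of \cite{F} can replace the transfer step, but they do not give the sign
of the derivative.

We use none of these steps. For one positive ground state $\phi$ we study the
form
\[
  L(v,w):=\langle v,w\rangle_X-p\int\phi^{p-1}vw\,dx,\qquad L(w):=L(w,w),
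\]
on the space $X_\R$ of real-valued elements of $X$. Its connection with the
dynamics is classical \cite{GSS,W86,FO03I,O11}, and is proved in
Appendix~\ref{sec:A} in the following form.

\begin{proposition}\label{prop:crit}
Let $\phi\in\GS$ be positive.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $L(w)>0$ for all $w\in X_\R\setminus\{0\}$ with $(\phi,w)=0$, then
$e^{i\om t}\phi$ is stable.
\item If some $\psi\in X_\R$ satisfies $(\phi,\psi)=0$, $(\phi^p,\psi)>0$, and
$L(\psi)<0$, then $e^{i\om t}\phi$ is unstable.
\end{enumerate}
\end{proposition}

All three parts of Theorem~\ref{thm:main} are then read off from the single
number $\rho=c(\phi)^2/(2\pi\|\phi\|^2)$. The ideas, and their sources, are as
follows.
\begin{itemize}
\item Since $\phi$ optimizes a Sobolev inequality, a rank-one modification $B$
of $L$ is nonnegative. Moreover, $L(\psi,\cdot)$ is explicit for
$\psi=\phi+x\cdot\nabla\phi$. For the free equation, these two facts are the
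basis of Weinstein's analysis~\cite{W85}.
\item For radial $w=\phi z$, the inequality in (a) is a one-dimensional weighted
Poincar\'e inequality for $z$. It is a familiar device that such inequalities
need only be tested on monotone functions (see, e.g., \cite{M09}). Our
observation is that for monotone $z$ the point interaction contributes to
$B(\psi,w)$ with a favorable sign, and that the Cauchy--Schwarz inequality for
$B$ then proves (a) when $p\le3$ or $\rho\ge p-1$. In other settings, stability
at all frequencies has been reached by determining the sign of the derivative of
the mass along the branch; see \cite{NTV} for the ball and \cite{FIK} for
potentials on the line.
\item The inequality $L(\psi)<0$ holds when $p>3$ and $\rho$ is small. This is
the scaling test of \cite{FO03I}. Finco and Noja~\cite{FN} showed that for
\eqref{NLS} it even implies instability by blow-up, so (iii) can also be deduced
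from their work and the bound $\rho<1/(2\pi\beta)$.
\end{itemize}

Section~\ref{sec:2} lists the textbook facts that we use. Section~\ref{sec:3}
treats existence and symmetry. Section~\ref{sec:4}, on the form $L$, is the core
of the paper. Uniqueness is proved in Section~\ref{sec:5} and is not used
elsewhere. Theorem~\ref{thm:main} is proved in Section~\ref{sec:6}.

\section{Preliminaries}\label{sec:2}

From now on $\om>|e_\al|$ is fixed. Radial functions are regarded as functions
of $r=|x|$, and we set
\begin{equation}\label{eq:sk}
  \sigma:=\frac{p-1}{p+1},\qquad k:=3-p+(p-1)\sigma=\frac4{p+1}.
\end{equation}

The function $G(r)=\frac1{2\pi}K_0(\sqrt\om\,r)$ satisfies $G>0$, $G'<0$, and
$G(r)\sim-\frac1{2\pi}\ln r$ as $r\to0$. It lies in $L^s$ for $1\le s<\infty$.
Since $X=H^1\oplus\mathbb{C}G$, the usual embeddings carry over from $H^1$: the
space $X$ embeds into $L^s$ for $2\le s<\infty$ and compactly into
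$L^{p+1}_{\mathrm{loc}}$, and its radial subspace embeds compactly into
$L^{p+1}$ \cite{S77}. In particular, $S\in C^2(X,\R)$.

Let $h^*$ denote the symmetric decreasing rearrangement of $|h|$. For
nonnegative $h\in L^{1+1/p}$ we have \cite[Theorems~3.7 and 3.4]{LL}
\begin{equation}\label{eq:rearr}
  (G*h,h)\le(G*h^*,h^*),\qquad (G,h)\le(G,h^*).
\end{equation}
Because $G$ is strictly decreasing, the second inequality is strict unless
$h=h^*$. Also, $G*h^*$ is radial and nonincreasing; by the layer cake formula
this reduces to the case of indicator functions of two centered discs.

Finally, $\D:=C_c^\infty(\R^2\setminus\{0\};\R)$ is dense in $H^1(\R^2;\R)$. By
averaging over rotations, a function which is radial, or has mean zero on every
circle $|x|=r$, can be approximated by elements of $\D$ with the same property.
If $h$ is smooth, positive, and radial on $\R^2\setminus\{0\}$, an integration by
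parts in $r$ gives Jacobi's identity
\begin{equation}\label{eq:Jacobi}
  \int\Bigl(|\pt_rw|^2+\frac{\Delta h}{h}w^2\Bigr)dx
  =\int h^2\Bigl|\pt_r\frac wh\Bigr|^2dx,\quad w\in\D.
\end{equation}

\section{Existence and symmetry of ground states}\label{sec:3}

In this section we pass to the dual of the Sobolev inequality, as in Lieb's
work~\cite{L83}. Rearrangement applies to the dual problem directly, with no
separate treatment of the singular part.

\begin{proposition}\label{prop:exist}
The set $\GS$ is nonempty. The number $N:=\|\phi\|^2=\|\phi\|_{L^{p+1}}^{p+1}$
is the same for all $\phi\in\GS$, and
\begin{equation}\label{eq:Sob}
  N^{\sigma}\|v\|_{L^{p+1}}^2\le\|v\|^2\quad\text{for all }v\in X,
\end{equation}
with equality on $\GS$. Up to a constant phase, each $\phi\in\GS$ has the form
$\phi=f+qG$, where $q>0$ and $f\in H^2$ is positive and radial. It is smooth for
$r>0$, and there
\begin{equation}\label{eq:ode}
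  \Delta\phi=\om\phi-\phi^p,\qquad \phi'<0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda$ be the norm of the embedding $X\to L^{p+1}$. For $h\in L^{1+1/p}$
put
\[
  Rh:=G*h+\frac1\beta\Bigl(\int Gh\,dx\Bigr)G .
\]
By \eqref{eq:norm}, $\langle Rh,v\rangle_X=(h,v)$ for all $v\in X$. Thus $R$ is
the adjoint of the embedding, its norm is $\Lambda$, and
\begin{equation}\label{eq:dual}
  \|Rh\|^2=(h,Rh)=(G*h,h)+\frac1\beta\Bigl|\int Gh\,dx\Bigr|^2 .
\end{equation}
Neither term on the right decreases when $h$ is replaced by $|h|$ and then by
$h^*$. Hence there are radial $h_n$ of norm one with $\|Rh_n\|\to\Lambda$, and we
may assume $h_n\rightharpoonup h$. Radial compactness gives $Rh_n\to Rh$ in
$L^{p+1}$. So $v:=Rh$ satisfies
\[
  \Lambda^2=\|v\|^2=(h,v)\le\|v\|_{L^{p+1}}\le\Lambda\|v\|=\Lambda^2 .
\]
Therefore $v$ maximizes $\|v\|_{L^{p+1}}/\|v\|$, and by the Euler--Lagrange
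equation a positive multiple of $v$ solves \eqref{eq:sp}.

Any nonzero solution $\phi$ of \eqref{eq:sp} has
$\|\phi\|^2=\|\phi\|_{L^{p+1}}^{p+1}=:N$, so that $S(\phi)=\sigma N/2$ and
$N^\sigma=\|\phi\|^2/\|\phi\|_{L^{p+1}}^2\ge\Lambda^{-2}$. We have just found a
solution for which equality holds. Hence the ground states are exactly the
solutions with $N^\sigma=\Lambda^{-2}$, and \eqref{eq:Sob} follows.

Now let $\phi\in\GS$ and $h:=|\phi|^{p-1}\phi$. Then $\phi=Rh$ by
\eqref{eq:sp}, and $\|Rh\|^2/\|h\|_{L^{1+1/p}}^2=N^{-\sigma}=\Lambda^2$. So
neither term in \eqref{eq:dual} can increase under rearrangement, and in
particular $|\int Gh\,dx|=(G,|h|)=(G,h^*)$. This forces $h=e^{i\theta}h^*$ with
$\theta$ constant. After removing the phase, $\phi=f+qG$ with $f=G*h^*$ and
$q=(G,h^*)/\beta>0$. The function $f$ is positive, radial, and nonincreasing,
and $f\in H^2$ since $h\in L^2$. Testing \eqref{eq:sp} with $\D$ gives the
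ordinary differential equation in \eqref{eq:ode}, and hence smoothness. Finally,
$\phi'\le qG'<0$.
\end{proof}

\section{Positivity of the linearized operator}\label{sec:4}

Throughout this section $\phi=f+qG$ is a positive ground state, and
\[
  M:=\|\phi\|_{L^2}^2,\qquad \rho:=\frac{q^2}{2\pi N}>0 .
\]
Our goal is the next statement.

\begin{proposition}\label{prop:pos}
Assume that $p\le3$ or $\rho\ge p-1$. Then $L(w)>0$ for all
$w\in X_\R\setminus\{0\}$ with $(\phi,w)=0$.
\end{proposition}

We work with the form
\[
  B(v,w):=L(v,w)+\frac{p-1}{N}(\phi^p,v)(\phi^p,w),\qquad B(w):=B(w,w).
\]
By \eqref{eq:sp} we have $L(\phi,w)=-(p-1)(\phi^p,w)$, so $B(\phi,\cdot)=0$.

\begin{lemma}\label{lem:B}
The form $B$ is nonnegative on $X_\R$. For radial $w=\phi z\in X_\R$,
\begin{align}
  L(w)&=\int\bigl(\phi^2|z'|^2-(p-1)\phi^{p+1}z^2\bigr)dx,\label{eq:Lz}\\
  B(w)&=\int\phi^2|z'|^2dx-\frac{p-1}{2N}\iint|z(x)-z(\til x)|^2
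  \phi(x)^{p+1}\phi(\til x)^{p+1}dx\,d\til x.\label{eq:Bz}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:Sob}, the function
$t\mapsto\|\phi+tw\|^2-N^\sigma\|\phi+tw\|_{L^{p+1}}^2$ has a minimum at $t=0$.
Its second derivative there is $2B(w)$, so $B\ge0$.

Formula \eqref{eq:Lz} is equivalent to
\[
  \|w\|^2-\int\phi^{p-1}w^2dx=\int\phi^2|(w/\phi)'|^2dx .
\]
For radial $w\in\D$ this is \eqref{eq:Jacobi} with $h=\phi$. It extends to radial
$w\in H^1$: if $w_n\in\D$ are radial and $w_n\to w$ in $H^1$, then
$\phi\,(w_n/\phi)'$ is Cauchy in $L^2$ by the identity itself, and it converges
to $\phi\,(w/\phi)'$ on every annulus. By \eqref{eq:sp}, neither side changes
when a multiple of $\phi$ is added to $w$. Since $q\neq0$, we have
$X_\R=H^1(\R^2;\R)\oplus\R\phi$, and \eqref{eq:Lz} follows. Expanding the square
in the double integral gives \eqref{eq:Bz}.
\end{proof}

\begin{lemma}\label{lem:psi}
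The function $\psi:=\phi+r\phi'$ belongs to $X_\R$ and satisfies
\begin{gather}
  c(\psi)=q,\qquad(\phi,\psi)=0,\qquad(\phi^p,\psi)=\sigma N,\label{eq:psi}\\
  L(\psi,w)=(3-p)(\phi^p,w)-2\om(\phi,w)+\frac{q}{2\pi}c(w),\quad w\in X_\R.
  \label{eq:Lpsi}
\end{gather}
\end{lemma}

\begin{proof}
For large $r$ we have $\Delta\phi\ge\frac\om4\phi$, so
$\phi=O(e^{-\sqrt\om\,r/2})$ by the maximum principle. Let $\eta:=r\phi'$. Then
$\eta'=r(\om\phi-\phi^p)$ is bounded and decays exponentially. Thus $\eta$ has
limits at $0$ and $\infty$. By l'H\^opital's rule they are the limits of
$\phi/\ln r$, namely $\eta(0)=-q/(2\pi)$ and $\eta(\infty)=0$. Hence $\eta$ is
Lipschitz, decays exponentially, and lies in $H^1$. An integration by parts gives
$(\phi^s,\eta)=-\frac2{s+1}\int\phi^{s+1}dx$ for $s=1,p$, and \eqref{eq:psi}
follows.

From $\Delta\eta=2\Delta\phi+r(\Delta\phi)'$ and \eqref{eq:ode} we get
\[
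  (-\Delta+\om)\eta=F:=p\phi^{p-1}\eta+2(\phi^p-\om\phi)\in L^2
\]
for $x\ne0$, and therefore in $H^{-1}(\R^2)$ by the density of $\D$. So
$\eta=G*F$ and $(F,G)=\eta(0)$. For $w=g+cG\in X_\R$ it follows that
\[
  \langle\eta,w\rangle_X=(F,g)=(F,w)+\frac{q}{2\pi}c .
\]
In other words, $L(\eta,w)=2(\phi^p-\om\phi,w)+\frac q{2\pi}c(w)$. Adding
$L(\phi,w)$ gives \eqref{eq:Lpsi}.
\end{proof}

In terms of $B$ and the constant $k$ of \eqref{eq:sk}, formula \eqref{eq:Lpsi}
reads
\begin{equation}\label{eq:Bpsi}
  B(\psi,w)=k(\phi^p,w)-2\om(\phi,w)+\frac{q}{2\pi}c(w).
\end{equation}
In particular, $B(\psi)=(k\sigma+\rho)N$. We come to the main step.

\begin{lemma}\label{lem:rad}
Assume that
\[
  \kappa:=\frac{(k+\rho)^2}{k\sigma+\rho}>p-1 .
\]
Then $L(w)>0$ for all radial $w\in X_\R\setminus\{0\}$ with $(\phi,w)=0$.
\end{lemma}

\begin{proof}
Put
\[
  \ell(w):=\frac{(\phi^p,w)}N-\frac{(\phi,w)}M,\qquad
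  m(r):=\int_{|x|<r}\Bigl(\frac{\phi^{p+1}}N-\frac{\phi^2}M\Bigr)dx .
\]
We have $m(0)=m(\infty)=0$. Since $\phi$ is strictly decreasing, $m'$ is first
positive and then negative. Hence $m>0$ on $(0,\infty)$. We claim that every
radial $w=\phi z\in X_\R$ satisfies
\begin{equation}\label{eq:key}
  B(w)-(p-1)N\ell(w)^2\ge(\kappa-p+1)Na^2,
  \quad\text{where }a:=\int_0^\infty|z'|\,m\,dr .
\end{equation}
This proves the lemma. Indeed, if $(\phi,w)=0$ and $w\ne0$, then the left side is
$L(w)$, and $a>0$ because $z$ is not constant.

Both sides of \eqref{eq:key} are unchanged when a multiple of $\phi$ is added to
$w$. By density and Fatou's lemma, we may therefore assume that $w\in\D$. We
replace $z$ by the nonincreasing function
\[
  y(r):=\int_r^\infty|z'(s)|\,ds-C,
\]
with $C$ chosen so that $v:=\phi y$ satisfies $(\phi,v)=0$. As $y$ is Lipschitz
and constant near $0$ and near $\infty$, we have $v\in X_\R$ and $c(v)=qy(0)$.
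Moreover, $|y'|=|z'|$ and $|y(r)-y(s)|\ge|z(r)-z(s)|$ for all $r,s$. So
\eqref{eq:Bz} shows that $B(w)\ge B(v)$.

Integration by parts gives $\ell(w)=-\int_0^\infty z'm\,dr$, and likewise for
$v$. Thus $|\ell(w)|\le a=\ell(v)$. Since $y\le y(0)$,
\[
  Na=(\phi^p,v)=\int\phi^{p+1}y\,dx\le Ny(0).
\]
Now \eqref{eq:Bpsi} yields
\[
  B(\psi,v)=kNa+\rho Ny(0)\ge(k+\rho)Na .
\]
By the Cauchy--Schwarz inequality for the nonnegative form $B$,
\[
  B(w)\ge B(v)\ge\frac{B(\psi,v)^2}{B(\psi)}\ge\kappa Na^2 .
\]
Together with $|\ell(w)|\le a$, this is \eqref{eq:key}.
\end{proof}

The remaining directions are handled by the usual comparison with $\phi'$. As in
\cite{F}, the singularity of $\phi$ rules out translation modes.

\begin{lemma}\label{lem:nonrad}
If $w\in H^1(\R^2;\R)\setminus\{0\}$ has mean zero on almost every circle
$|x|=r$, then $L(w)>0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:ode}, we see that $h:=-\phi'>0$ satisfies
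$\Delta h/h=r^{-2}+\om-p\phi^{p-1}$. Wirtinger's inequality on circles gives
$\int|\nabla w|^2dx\ge\int(|\pt_rw|^2+r^{-2}w^2)\,dx$. Hence, by
\eqref{eq:Jacobi},
\[
  L(w)\ge\int h^2\Bigl|\pt_r\frac wh\Bigr|^2dx,
\]
first for $w\in\D$ with zero means, and then in general by density and Fatou's
lemma. If the right side vanishes, then $w$ is the product of $h(r)$ and a
function of the angle. Since $h\sim q/(2\pi r)$ is not square integrable near the
origin, this forces $w=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
If $\rho\ge p-1$, then $\kappa>\rho\ge p-1$ because $\sigma<1$. If $p\le3$, then
$\kappa>p-1$ because
\[
  (k+\rho)^2-(p-1)(k\sigma+\rho)=\rho^2+(3-p)\frac{(p+3)\rho+4}{p+1}>0 .
\]
Write $w=w_0+w_1$, where $w_0$ is the average of $w$ over rotations. Then
$(\phi,w_0)=0$, the function $w_1\in H^1$ has mean zero on circles, and
$L(w)=L(w_0)+L(w_1)$. It remains to apply Lemmas~\ref{lem:rad} and
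\ref{lem:nonrad}.
\end{proof}

\section{Uniqueness of ground states}\label{sec:5}

Here we show that two distinct positive ground states would cross exactly once,
and that this is incompatible with the Pohozaev identity. The argument is a
nonlinear version of a well-known way of proving nondegeneracy \cite{CGNT,FL}.

\begin{proof}[Proof of Theorem~\ref{thm:GS}]
In view of Proposition~\ref{prop:exist}, only uniqueness is left. Taking $w=\phi$
in \eqref{eq:Bpsi} gives the Pohozaev identity
\begin{equation}\label{eq:Poh}
  2\om M=kN+\frac{q^2}{2\pi}.
\end{equation}
Suppose that $\til\phi\ne\phi$ is another positive ground state, with
corresponding numbers $\til M$ and $\til q$. It has the same $N$, so
$u:=\phi-\til\phi$ takes both signs.

For a component $I$ of $\{r>0\colon\,u(r)>0\}$, let $u_I:=u\mathbf 1_I$. Either
$u_I$ or $u-u_I$ vanishes near the origin and lies in $H^1$, so $u_I\in X_\R$.
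The expression \eqref{eq:Lz} is local. Hence $L(u_I,u_J)=0$ for distinct
components $I$ and $J$, and
\[
  L(u_I)=L(u,u_I)=\int\bigl(\phi^p-\til\phi^p-p\phi^{p-1}u\bigr)u_I\,dx<0 .
\]
If there were two components, some nonzero combination $w$ of $u_I$ and $u_J$
would satisfy $(\phi^p,w)=0$ and $B(w)=L(w)<0$, contrary to Lemma~\ref{lem:B}. So
$\{u>0\}$ is an interval, and by symmetry so is $\{u<0\}$.

After exchanging $\phi$ and $\til\phi$ if necessary, there is $r_0>0$ such that
$u\ge0$ on $(0,r_0]$ and $u\le0$ on $[r_0,\infty)$. Letting $r\to0$ gives
$q\ge\til q$, and hence $M\ge\til M$ by \eqref{eq:Poh}. On the other hand, let
$t_0:=\phi(r_0)=\til\phi(r_0)$. The function
\[
  \Phi(t):=\frac{t^{p+1}}{p+1}-t_0^{p-1}\frac{t^2}2
\]
is strictly decreasing on $[0,t_0]$ and strictly increasing on $[t_0,\infty)$. At
every point $\til\phi$ lies between $t_0$ and $\phi$. Therefore
\[
  0<\int\bigl(\Phi(\phi)-\Phi(\til\phi)\bigr)dx=\frac{t_0^{p-1}}2(\til M-M),
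\]
a contradiction.
\end{proof}

\section{Stability and instability}\label{sec:6}

It remains to express the conditions on $\rho$ in terms of the frequency.

\begin{lemma}\label{lem:rho}
There is $C_p>0$, depending only on $p$, such that
\[
  \frac1\beta-C_p\le2\pi\rho<\frac1\beta .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:norm}, $N=\|f\|^2+\beta q^2$, that is,
$2\pi\rho=\beta^{-1}(1-\|f\|^2/N)$. As $f\ne0$, the upper bound follows. The
ordinary Sobolev inequality can be written as
\[
  \|g\|_{L^{p+1}}^2\le C_p\|G\|_{L^{p+1}}^2\|g\|^2,\quad g\in H^1,
\]
and the change of variables $x\mapsto\sqrt\om\,x$ shows that $C_p$ does not
depend on $\om$. By \eqref{eq:sp} and H\"older's inequality,
$\|f\|^2=(\phi^p,f)\le N^{p/(p+1)}\|f\|_{L^{p+1}}$. Combining these two
estimates, and then using \eqref{eq:Sob} with $v=G$, we obtain
\[
  \|f\|^2\le C_pN^{1+\sigma}\|G\|_{L^{p+1}}^2\le C_p\beta N .
\]
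This is the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:exist} and phase invariance we may assume $\phi>0$. Set
$b_p:=4\pi/(C_p+2\pi(p-1))$. In case (ii), Lemma~\ref{lem:rho} gives
$\rho\ge p-1$. So (i) and (ii) follow from Propositions~\ref{prop:pos} and
\ref{prop:crit}\,(a).

In case (iii), Lemma~\ref{lem:rho} gives
$\rho<2/\ln(\om/|e_\al|)\le(p-3)\sigma$. By Lemma~\ref{lem:psi},
\[
  L(\psi)=\bigl(\rho-(p-3)\sigma\bigr)N<0,
\]
and Proposition~\ref{prop:crit}\,(b) applies thanks to \eqref{eq:psi}.
\end{proof}

\appendix
\section{Proof of the stability and instability criteria}\label{sec:A}

We prove Proposition~\ref{prop:crit} by the Lyapunov arguments of \cite{GSS,W86}
for (a) and of \cite{GSS,FO03I,O11} for (b). If $d(v)$ is small, then
$\int v\phi\,dx\ne0$. Let $\theta(v)$ be the argument of this number, and put
$Tv:=e^{-i\theta(v)}v$. The map $T$ is invariant under constant phases, is smooth
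near $\phi$, and fixes $\phi$. Hence
\begin{equation}\label{eq:T}
  (iTv,\phi)=0,\qquad d(v)\le\|Tv-\phi\|\le Cd(v).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:crit}\,\textup{(a)}]
There is $\nu>0$ such that $L(w)\ge\nu\|w\|^2$ for all $w\in X_\R$ with
$(\phi,w)=0$. Otherwise there would be such $w_n$ with $\|w_n\|=1$,
$L(w_n)\to0$, and $w_n\rightharpoonup w$. Local compactness and
$\phi\in L^{p+1}$ would give
$p\int\phi^{p-1}w^2=\lim p\int\phi^{p-1}w_n^2=1$. Then $w\ne0$, $(\phi,w)=0$, and
$L(w)\le0$, against the hypothesis. Consequently, for $w\in X$ with
$\int w\phi\,dx=0$,
\[
  \langle S''(\phi)w,w\rangle
  =L(\Re w)+L(\Im w)+(p-1)\int\phi^{p-1}(\Im w)^2dx\ge\nu\|w\|^2 .
\]

For small $d=d(v)$, write $Tv=(1+s)\phi+w$ with $s\in\R$ and $\int w\phi\,dx=0$.
By \eqref{eq:T}, $|s|+\|w\|$ is comparable to $d$. Taylor's formula gives
\[
  S(v)-S(\phi)\ge\frac\nu4\|w\|^2-Cs^2-o(d^2),\qquad
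  \|v\|_{L^2}^2-M=2Ms+O(d^2).
\]
So, for a large constant $A$, there are $\nu_0,\ve_0>0$ such that
\[
  V(v):=S(v)-S(\phi)+A\bigl(\|v\|_{L^2}^2-M\bigr)^2\ge\nu_0d(v)^2
  \quad\text{if }d(v)\le\ve_0 .
\]
The functional $V$ is continuous and conserved, and $V(\phi)=0$. Let
$0<\ve\le\ve_0$. If $u(0)$ is close enough to $\phi$, then $d(u(0))<\ve$ and
$V(u(0))<\nu_0\ve^2$, so $d(u(t))$ never reaches $\ve$. In particular $u$ is
bounded in $X$, and it is global by Proposition~\ref{prop:LWP}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}\,\textup{(b)}]
For $v$ near $\phi$ let
\[
  Y(v):=\psi-\frac{(v,\psi)}{(v,\phi)}\,\phi,
  \quad\text{so that}\quad Y(\phi)=\psi,\quad(v,Y(v))=0 .
\]
We have $\langle S''(\phi)\psi,\psi\rangle=L(\psi)<0$ and $(\phi^p,\psi)>0$. By
continuity we can choose first $s_0>0$, and then a neighborhood $U$ of $\phi$,
such that for $v\in U$ the function $s\mapsto S(v+sY(v))$ is strictly concave on
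$[-s_0,s_0]$ and
\[
  \|v-s_0Y(v)\|_{L^{p+1}}<\|\phi\|_{L^{p+1}}<\|v+s_0Y(v)\|_{L^{p+1}} .
\]
Thus $\|v+sY(v)\|_{L^{p+1}}=\|\phi\|_{L^{p+1}}$ for some $|s|<s_0$. For this $s$,
\eqref{eq:Sob} and concavity give
\begin{equation}\label{eq:conc}
  S(\phi)\le S(v+sY(v))\le S(v)+s_0|\langle S'(v),Y(v)\rangle| .
\end{equation}

Suppose that $e^{i\om t}\phi$ is stable, and take $u(0)=\phi+\tau\psi$ with
$\tau>0$ small. Then $\delta:=S(\phi)-S(u(0))>0$, by strict concavity and
$S'(\phi)=0$. The solution is global, and $v(t):=Tu(t)\in U$ for all $t$ by
\eqref{eq:T}. Since $u\in C^1(\R,X^*)$, the phase $\theta(t)=\theta(u(t))$ can be
chosen of class $C^1$, and
\[
  i\pt_tv=S'(v)+(\theta'-\om)v\quad\text{in }X^* .
\]
Using $(iv,\phi)\equiv0$ and then $(v,Y(v))=0$, we find
\[
  \frac d{dt}(iv,\psi)=\langle i\pt_tv,Y(v)\rangle=\langle S'(v),Y(v)\rangle .
\]
The right side is continuous in $t$. By \eqref{eq:conc} and the conservation of
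$S$, its modulus is at least $\delta/s_0$. Hence $(iv,\psi)$ is unbounded, which
contradicts the conservation of the $L^2$-norm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCT} R.~Adami, F.~Boni, R.~Carlone, and L.~Tentarelli,
\emph{Ground states for the planar NLSE with a point defect as minimizers of the
constrained energy}, Calc. Var. Partial Differential Equations \textbf{61}
(2022), Paper No.~195.

\bibitem{AGHH} S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, and H.~Holden,
\emph{Solvable models in quantum mechanics}, 2nd ed., AMS Chelsea, Providence,
RI, 2005.

\bibitem{CGNT} S.-M.~Chang, S.~Gustafson, K.~Nakanishi, and T.-P.~Tsai,
\emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math.
Anal. \textbf{39} (2007/08), 1070--1111.

\bibitem{FN} D.~Finco and D.~Noja,
\emph{Blow-up and instability of standing waves for the NLS with a point
interaction in dimension two}, Z. Angew. Math. Phys. \textbf{74} (2023);
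arXiv:2209.09537.

\bibitem{FG} L.~Forcella and V.~Georgiev,
\emph{Local well-posedness and blow-up in the energy space for the 2D NLS with
point interaction}, arXiv:2410.16039.

\bibitem{FL} R.~L.~Frank and E.~Lenzmann,
\emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$},
Acta Math. \textbf{210} (2013), 261--318.

\bibitem{F} N.~Fukaya,
\emph{Uniqueness and nondegeneracy of ground states for 2d-nonlinear scalar field
equations with point interaction}, NoDEA Nonlinear Differential Equations Appl.;
arXiv:2412.14552.

\bibitem{FGI} N.~Fukaya, V.~Georgiev, and M.~Ikeda,
\emph{On stability and instability of standing waves for 2d-nonlinear
Schr\"odinger equations with point interaction}, J. Differential Equations
\textbf{321} (2022), 258--295; arXiv:2109.04680.

\bibitem{FIK} N.~Fukaya, M.~Ikeda, and H.~Kikuchi,
\emph{Stability of standing waves for all frequencies to nonlinear Schr\"odinger
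equations with potentials in one dimension}, arXiv:2509.23016.

\bibitem{F05} R.~Fukuizumi,
\emph{Stability of standing waves for nonlinear Schr\"odinger equations with
critical power nonlinearity and potentials}, Adv. Differential Equations
\textbf{10} (2005), 259--276.

\bibitem{FO03I} R.~Fukuizumi and M.~Ohta,
\emph{Instability of standing waves for nonlinear Schr\"odinger equations with
potentials}, Differential Integral Equations \textbf{16} (2003), 691--706.

\bibitem{FO03S} R.~Fukuizumi and M.~Ohta,
\emph{Stability of standing waves for nonlinear Schr\"odinger equations with
potentials}, Differential Integral Equations \textbf{16} (2003), 111--128.

\bibitem{GSS} M.~Grillakis, J.~Shatah, and W.~Strauss,
\emph{Stability theory of solitary waves in the presence of symmetry. I},
J. Funct. Anal. \textbf{74} (1987), 160--197.

\bibitem{K89} M.~K.~Kwong,
\emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$},
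Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{L83} E.~H.~Lieb,
\emph{Sharp constants in the Hardy--Littlewood--Sobolev and related
inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem{LL} E.~H.~Lieb and M.~Loss,
\emph{Analysis}, 2nd ed., Amer. Math. Soc., Providence, RI, 2001.

\bibitem{M09} L.~Miclo,
\emph{Monotonicity of the extremal functions for one-dimensional inequalities of
logarithmic Sobolev type}, S\'eminaire de Probabilit\'es XLII, Lecture Notes in
Math., vol.~1979, Springer, 2009, 103--130.

\bibitem{NTV} B.~Noris, H.~Tavares, and G.~Verzini,
\emph{Existence and orbital stability of the ground states with prescribed mass
for the $L^2$-critical and supercritical NLS on bounded domains}, Anal. PDE
\textbf{7} (2014), 1807--1838.

\bibitem{O11} M.~Ohta,
\emph{Instability of bound states for abstract nonlinear Schr\"odinger
equations}, J. Funct. Anal. \textbf{261} (2011), 90--110.

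\bibitem{S77} W.~A.~Strauss,
\emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys.
\textbf{55} (1977), 149--162.

\bibitem{W85} M.~I.~Weinstein,
\emph{Modulational stability of ground states of nonlinear Schr\"odinger
equations}, SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

\bibitem{W86} M.~I.~Weinstein,
\emph{Lyapunov stability of ground states of nonlinear dispersive evolution
equations}, Comm. Pure Appl. Math. \textbf{39} (1986), 51--67.

\end{thebibliography}

\end{document}
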